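\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ev}{\textnormal{\textsc{e}}}
\newcommand{\step}[1]{\medskip \noindent \emph{#1}.}

\title{A short proof of the sharp bound on structure constants \\
of free Lie algebras relative to Hall bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beauchard, Le Borgne and Marbach proved that, for two elements $a<b$ of any
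Hall basis, the coordinates of $[a,b]$ have $\ell^1$ norm at most
$\lfloor e(|b|-1)! \rfloor$, and that this bound is sharp.
We give a short self-contained proof, by counting the runs of a rewriting rule
on trees.

First, we obtain the bound, in its refined form, from an induction with two
cases, whose only computation is Pascal's rule.
Second, we show that the count is exact when no indeterminate is repeated,
which yields the equality case.
Third, we recover by a coloring argument the asymmetric estimate of the same
authors, and lower its geometric rate from $2^{n(n+1)/2+1}$ to $2n+2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Each Hall set $\B$ over a set $X$ provides a basis of the free Lie algebra
$\mathcal{L}(X)$ (definitions are recalled in Section~\ref{ss:notations}).
The size of the associated structure constants is measured by the $\ell^1$ norm
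$\|[a,b]\|_\B$ of the coordinates of $[a,b]$, for $a,b \in \B$.
Its study was initiated by Beauchard, Le Borgne and Marbach in \cite{BLM}, with
a view to convergence questions in control theory \cite{BLM-expansions}.

Two upper bounds valid in every Hall set are central to \cite{BLM}: a sharp one
in terms of the length of $b$ \cite[Theorem~1.3]{BLM}, and an asymmetric one, in
which one indeterminate is counted separately \cite[Theorem~1.9]{BLM}.
The tools of that paper have been used since (see e.g.\
\cite[Section~5.8.4]{BLM-realizations}), but we know of no other proof of either
bound.
Our purpose is to give simpler proofs of both.

\subsection{Main results and plan of the paper}

The statements below are expressed with lengths only.
Each is proved in a finer form in the body of the paper.

In Section~\ref{sec:runs}, we define a rewriting rule and bound the norm of a
bracket by its number of runs.
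In Section~\ref{sec:bound}, we estimate this number and obtain the main theorem.

\begin{theorem} \label{thm:main-intro}
If $\B$ is a Hall set and $a<b$ are elements of $\B$, then
\begin{equation} \label{eq:main-intro}
    \|[a,b]\|_\B \leq \lfloor e\,(|b|-1)! \rfloor .
\end{equation}
\end{theorem}

In Section~\ref{sec:optimal}, we count runs from below and reach the equality
case.

\begin{theorem} \label{thm:sharp-intro}
Over any infinite set $X$, there is a Hall set in which, for each $n \geq 2$,
equality holds in \eqref{eq:main-intro} for some $a<b$ with $|a|=1$ and $|b|=n$.
\end{theorem}

In Section~\ref{sec:asym}, we fix $X_0 \in X$ and split the length as
$|b| = n_0(b)+n(b)$, where $n_0(b)$ counts the occurrences of $X_0$.
Another count of the same runs gives the asymmetric estimate.

\begin{theorem} \label{thm:asym-intro}
If $\B$ is a Hall set and $a<b$ are elements of $\B$, then
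\begin{equation}
    \|[a,b]\|_\B \leq \big(2n(b)+2\big)^{n_0(b)} \, n(b)! .
\end{equation}
\end{theorem}

The first two statements are due to \cite{BLM}.
The third is proved there with the rate $2^{n(n+1)/2+1}$ in place of $2n+2$, and
\cite[Section~11]{BLM} asks whether that rate can be lowered.

\subsection{Relation with earlier proofs}

Several ideas below come from \cite[Sections~3 and~4]{BLM}: distributing the
smallest leaf of an alphabetic tree over its sibling, folding $b$ relative to
$a$, noticing that a smallest leaf of the folding has a leaf as its sibling, and
the choice of the extremal bracket.
The first of these is a form of Lazard elimination, and the alphabetic condition
is close to the one defining standard sequences of Hall trees (see
\cite{Melancon} and \cite[Chapter~4]{Reutenauer}).
We prove again all that we need.
The simplifications concern the estimates built on these ideas.
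\begin{itemize}
    \item For the upper bound, \cite[Section~4.3.2]{BLM} records the history of
    the leaf $a$ as a path, builds a tree for each admissible path, propagates
    five properties of these trees, proves an inequality by a discussion of four
    cases, and sums over paths.
    We replace all of this by Proposition~\ref{p:key}.
    Its hypothesis involves only two leaves of the current tree, so that it is
    enough to examine one move.

    \item For the equality case, \cite[Sections~3.3 and~4.4]{BLM} orders four
    families of brackets, extends this order to the free magma, and separates
    supports by means of free subsets.
    We define the order by one formula, and rule out all cancellations at once in
    Lemma~\ref{l:exact}.

    \item For the asymmetric estimate, \cite[Section~10]{BLM} uses weighted
    trees, a depth functional and a functional inequality in three parameters.
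    We use an injective coding of runs instead.
\end{itemize}

\subsection{Hall sets and notations}
\label{ss:notations}

The base field is $\mathbb{R}$ or $\mathbb{C}$.
Let $\Br(X)$ be the free magma over $X$.
Any $b \in \Br(X) \setminus X$ is a pair $(\lambda(b),\mu(b))$.
The \emph{factors} of $b$ are $b$ itself and, if $b \notin X$, the factors of
$\lambda(b)$ and of $\mu(b)$.
The \emph{length} $|b|$ counts the indeterminates of $b$ with multiplicity.
Reading pairs as Lie brackets defines a map $\ev : \Br(X) \to \mathcal{L}(X)$,
which we omit inside Lie brackets.

\begin{definition}[Hall set]
A totally ordered subset $\B$ of $\Br(X)$ is a \emph{Hall set} when
\begin{itemize}
    \item[(H1)] it contains $X$,
    \item[(H2)] a pair $(g,h)$ lies in $\B$ exactly when $g,h \in \B$, $g<h$,
    and ($h \in X$ or $\lambda(h) \leq g$),
    \item[(H3)] $\lambda(c)<c$ for each $c \in \B \setminus X$.
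\end{itemize}
\end{definition}

Our proofs rely on a single outside result, the classical theorem that the family
$(\ev(c))_{c \in \B}$ is then a basis of $\mathcal{L}(X)$ \cite{Viennot}.
For $P = \sum_{c \in \B} \alpha_c \ev(c)$, it allows us to set
\begin{equation}
    \|P\|_\B := \sum_{c \in \B} |\alpha_c|
    \qquad \text{and} \qquad
    \supp P := \{ c \in \B ; \ \alpha_c \neq 0 \}.
\end{equation}

\section{Decomposition of a bracket along runs}
\label{sec:runs}

This section turns the estimation of norms into a counting problem.
We describe the rewriting rule in Section~\ref{ss:moves} and iterate it in
Section~\ref{ss:runs}.
A Hall set $\B$ is fixed.

\subsection{Trees and moves}
\label{ss:moves}

A \emph{tree} is either a single leaf labeled by an element of $\B$, or a root
carrying two trees, written $\langle t_1,t_2 \rangle$.
Different leaves may have the same label.
Reading internal nodes as Lie brackets defines $\ev(t) \in \mathcal{L}(X)$.
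The \emph{depth} of a node is its distance to the root.
In a tree with at least two leaves, we use the following words.
\begin{itemize}
    \item The \emph{sibling} of a leaf is the subtree rooted at the other child
    of its parent.
    \item A \emph{cherry} is a pair of leaves with the same parent.
    \item The \emph{nephews} of a leaf $y$ are the leaves of its sibling which
    are strictly deeper than $y$.
    So $y$ has no nephew if it lies in a cherry.
    Otherwise, all the leaves of its sibling are its nephews.
\end{itemize}

\begin{definition}[Alphabetic tree]
A tree is \emph{alphabetic} when $\lambda(h) \leq g$ for all its labels $g,h$
with $h \notin X$.
\end{definition}

\begin{definition}[Pivot and moves]
Let $t$ be an alphabetic tree with at least two leaves, and $g$ its smallest
label.
The \emph{pivot} of $t$ is a leaf labeled $g$, taken in a cherry whenever
possible.
If several leaves qualify, we take the leftmost one.

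A \emph{move} $t \to t'$ is given by a \emph{target}, which is a leaf of the
sibling of the pivot with a label $h \neq g$.
The tree $t'$ is obtained by relabeling the target $(g,h)$ and erasing the pivot
and its parent, whose place is taken by the sibling.
We identify the leaves of $t'$ with the corresponding leaves of $t$.
\end{definition}

\begin{example}
If $g$ is smaller than $h_1,h_2,h_3$, an alphabetic tree
$\langle h_1, \langle g, \langle h_2,h_3 \rangle \rangle \rangle$ has two moves,
leading to $\langle h_1, \langle (g,h_2),h_3 \rangle \rangle$ and to
$\langle h_1, \langle h_2,(g,h_3) \rangle \rangle$.
\end{example}

\begin{lemma} \label{l:move}
Let $t$ be an alphabetic tree with at least two leaves.
Each move $t \to t'$ produces an alphabetic tree, and
$\ev(t) = \pm \sum_{t \to t'} \ev(t')$.
\end{lemma}

\begin{proof}
Let $g$ and $h$ be the labels of the pivot and of the target.
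Since $g<h$ and $t$ is alphabetic, $(g,h) \in \B$ by (H2).
The labels of $t'$ are all at least $g$, by (H3), and their left factors are all
at most $g$.
So $t'$ is alphabetic.

Let $w$ be the sibling of the pivot.
As $[g,\cdot]$ is a derivation, $[g,\ev(w)]$ is the sum, over the leaves of $w$,
of the evaluation of $w$ with the label $h$ of that leaf replaced by $[g,h]$.
The terms with $h=g$ vanish.
Inserting this sum in $\ev(t)$ gives the formula, with a minus sign if the pivot
is a right child.
\end{proof}

\subsection{Runs and the factorial bound}
\label{ss:runs}

\begin{definition}[Run]
A \emph{run} of an alphabetic tree $t$ is a sequence of moves from $t$ to a
single leaf.
The label of this leaf is the \emph{outcome} of the run.
We write $N(t)$ for the number of runs of $t$.
\end{definition}

Thus $N(t)=1$ for a single leaf, and $N(t) = \sum_{t \to t'} N(t')$ otherwise.
Iterating Lemma~\ref{l:move} gives
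\begin{equation} \label{eq:expansion}
    \ev(t) = \sum_{r \text{ run of } t} \pm \ev(c_r),
\end{equation}
where $c_r \in \B$ is the outcome of $r$.
By construction, $c_r$ is a bracketing of the labels of $t$, in some order, in
which each leaf is used once.
A tree with $q$ leaves has at most $q-1$ moves, each leading to a tree with $q-1$
leaves.
Hence, for an alphabetic tree with $q$ leaves,
\begin{equation} \label{eq:factorial}
    \|\ev(t)\|_\B \leq N(t) \leq (q-1)! .
\end{equation}

\section{The sharp bound}
\label{sec:bound}

This section proves Theorem~\ref{thm:main-intro}.
In Section~\ref{ss:key}, we improve \eqref{eq:factorial} when one of the two
smallest labels sits in a cherry.
In Section~\ref{ss:folding}, we represent $[a,b]$ by such a tree, and we conclude
in Section~\ref{ss:conclusion}.

\subsection{Trees with a small label in a cherry}
\label{ss:key}

For integers $0 \leq k \leq m$, let
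\begin{equation} \label{eq:F}
    F(m,k) := \sum_{p=0}^{k} \binom{k}{p} (m-p)! .
\end{equation}
One has $F(m,0)=m!$ and, by Pascal's rule, $F(m,i+1) = F(m,i)+F(m-1,i)$ for
$0 \leq i<m$.
Therefore
\begin{equation} \label{eq:F-rec}
    F(m,k) = m! + \sum_{i=0}^{k-1} F(m-1,i).
\end{equation}

\begin{proposition} \label{p:key}
Let $0 \leq k \leq m$ and let $t$ be an alphabetic tree with $m+2$ leaves.
Assume that $t$ has two leaves $y \neq z$ such that
\begin{itemize}
    \item $z$ lies in a cherry, and its label is minimal among the leaves other
    than $y$,
    \item $y$ has at most $k$ nephews other than $z$.
\end{itemize}
Then $N(t) \leq F(m,k)$.
\end{proposition}

\begin{proof}
We argue by induction on $m$.
By \eqref{eq:factorial}, at most $m!$ runs begin with any given move.

\step{Case 1: The pivot lies in a cherry}
This is always so when $m=0$.
There is at most one move, so $N(t) \leq m! \leq F(m,k)$.

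\step{Case 2: The pivot does not lie in a cherry}
By the choice of the pivot, the label of $z$ is not the smallest label of $t$.
So the pivot is $y$, and every target is a nephew of $y$.
The target $z$, if available, accounts for at most $m!$ runs.
List the other nephews as $y_0, y_1, \dotsc$, from the deepest to the shallowest.

Consider the move $t \to t_i$ with target $y_i$.
It keeps $z$ in a cherry, since the erased leaf $y$ lies in none, and it changes
no label but that of $y_i$.
The nephews of $y_i$ are the same in $t_i$ as in $t$.
They are nephews of $y$ strictly deeper than $y_i$, so they are among
$z, y_0, \dotsc, y_{i-1}$.
The induction hypothesis thus applies to $t_i$ with the leaves $y_i$ and $z$, and
gives $N(t_i) \leq F(m-1,i)$.
Since $i<k$, summing over the moves and using \eqref{eq:F-rec} yields
$N(t) \leq F(m,k)$.
\end{proof}

\subsection{Relative folding}
\label{ss:folding}

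Let $a<b$ in $\B$.
If $(a,b) \notin \B$, then (H2) shows that $b \notin X$ and
$a<\lambda(b)<\mu(b)$.
The following recursion, taken from \cite[Section~4.1]{BLM}, is therefore
legitimate.

\begin{definition}[Relative folding]
If $(a,b) \in \B$, the tree $T_a(b)$ is a single leaf labeled $b$.
If not, $T_a(b) := \langle T_a(\lambda(b)), T_a(\mu(b)) \rangle$.
The number of leaves of $T_a(b)$ is denoted by $\theta_a(b)$.
\end{definition}

Clearly $\ev(T_a(b)) = \ev(b)$ and $\theta_a(b) \leq |b|$.

\begin{lemma} \label{l:folding}
The tree $\langle a, T_a(b) \rangle$ is alphabetic.
If $\theta_a(b) \geq 2$, the smallest label of $T_a(b)$ is carried by some leaf
lying in a cherry of $T_a(b)$.
\end{lemma}

\begin{proof}
Each label $h$ of $T_a(b)$ satisfies $(a,h) \in \B$.
So, by (H2) and (H3), the labels of $\langle a, T_a(b) \rangle$ are all at least
$a$, and their left factors are all at most $a$.
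This proves the first claim.

Each node of $T_a(b)$ is the root of a subtree $T_a(c)$, for a factor $c \in \B$
of $b$ which we call its value.
The value of a leaf is its label.
Among the nodes of smallest value, let $z$ be a deepest one.
By (H3), $z$ is a leaf, so it is not the root.
Let $c$ be the value of its parent.
Since $\lambda(c)<\mu(c)$, the leaf $z$ is the left child.
If the right child were not a leaf, its own left child would be deeper than $z$,
with value $\lambda(\mu(c)) \leq \lambda(c)$ by (H2).
This contradicts the choice of $z$, which thus lies in a cherry.
\end{proof}

\subsection{Proof of the main upper bound}
\label{ss:conclusion}

The next statement is \cite[Theorem~4.12]{BLM}.
It contains Theorem~\ref{thm:main-intro}, because $\theta_a(b) \leq |b|$.

\begin{theorem} \label{thm:main}
If $\B$ is a Hall set and $a<b$ are elements of $\B$, then
\begin{equation}
    \|[a,b]\|_\B \leq \lfloor e\,(\theta_a(b)-1)! \rfloor .
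\end{equation}
In addition, each element of $\supp [a,b]$ is a bracketing, in some order, of $a$
and of the labels of $T_a(b)$ taken with their multiplicities.
\end{theorem}

\begin{proof}
The tree $t := \langle a, T_a(b) \rangle$ is alphabetic and $\ev(t)=[a,b]$, so
the claim on the support follows from \eqref{eq:expansion}.
Let $m := \theta_a(b)-1$.
If $m=0$, then $(a,b) \in \B$ and the norm is $1$.
If $m \geq 1$, we apply Proposition~\ref{p:key} with $k=m$, taking for $y$ the
leaf labeled $a$ and for $z$ the leaf given by Lemma~\ref{l:folding}.
We get
\begin{equation} \label{eq:Fmm}
    \|[a,b]\|_\B \leq N(t) \leq F(m,m)
    = \sum_{p=0}^{m} \frac{m!}{p!} = \lfloor e\,m! \rfloor .
\end{equation}
The last equality holds because the sum is an integer and
$0 < \sum_{p>m} m!/p! < \sum_{j \geq 1} 2^{-j} = 1$.
\end{proof}

\section{Optimality case}
\label{sec:optimal}

This section proves Theorem~\ref{thm:sharp-intro}.
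We show in Section~\ref{ss:exact} that \eqref{eq:expansion} has no cancellation
when no indeterminate is repeated.
It then suffices to exhibit enough runs, which we do in
Section~\ref{ss:extremal}.

\subsection{Trees without repeated indeterminates}
\label{ss:exact}

\begin{lemma} \label{l:exact}
If the labels of a tree $t$ are pairwise distinct elements of $X$, then
$\|\ev(t)\|_\B = N(t)$.
\end{lemma}

\begin{proof}
Such a tree is alphabetic.
By \eqref{eq:expansion}, it is enough to see that two different runs have
different outcomes.
At the first move where they differ, they share a pivot, labeled $g$, and have
different targets, labeled $h$ and $h'$.
These labels involve disjoint sets of indeterminates, so $h \neq h'$.
One outcome has the factor $(g,h)$ and the other has the factor $(g,h')$.
A bracket without repeated indeterminates contains $g$ at most once, so it cannot
have both.
\end{proof}

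\subsection{An extremal Hall set}
\label{ss:extremal}

\begin{theorem} \label{thm:sharp}
Let $X$ be a finite or infinite set with $|X| \geq 3$.
There is a Hall set $\B$ over $X$ which contains, for each integer $n$ with
$2 \leq n < |X|$, elements $a<b$ such that
\begin{equation}
    |a|=1, \qquad \theta_a(b)=|b|=n, \qquad
    \|[a,b]\|_\B = \lfloor e\,(n-1)! \rfloor .
\end{equation}
\end{theorem}

\begin{proof}
Choose distinct indeterminates $X_i$ for all the integers $0 \leq i < |X|$.
We give $X_i$ the index $i$, and any remaining indeterminate the index $2$.

\step{Step 1: We define the Hall set}
The \emph{score} of $h \in \Br(X)$ is
\begin{equation}
    s(h) :=
    \begin{cases}
        0 & \text{if $h$ contains $X_0$ but not $X_1$}, \\
        1 & \text{if $h$ contains $X_1$ but not $X_0$}, \\
        \text{the largest index in $h$} & \text{if $h$ contains neither}, \\
        +\infty & \text{if $h$ contains both}.
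    \end{cases}
\end{equation}
Order $\Br(X)$ by score, then by length, then by any fixed total order.
Conditions (H1) and (H2) define a set $\B$ by induction on the length.
The score of a pair $(g,h)$ is always $s(g)$, $s(h)$ or $+\infty$.
So, if $g<h$, the pair $(g,h)$ has score at least $s(g)$.
It is also longer than $g$, which proves (H3).

\step{Step 2: We define the brackets}
Let $a := X_0$ and $b := (\dotsb((X_1,X_n),X_{n-1}),\dotsc,X_2)$.
In each pair occurring in $b$, the left member has score $1$ and the right member
is an indeterminate of score at least $2$.
Since $s(a)=0$, it follows that $b \in \B$, that $a<b$, and that the labels of
$T_a(b)$ are the indeterminates $X_1,\dotsc,X_n$.
Let $t := \langle a, T_a(b) \rangle$.
By Lemma~\ref{l:exact} and \eqref{eq:Fmm}, it remains to prove that
$N(t) \geq F(n-1,n-1)$.

Call a tree a \emph{comb} with list $h_1,\dotsc,h_q$ if these are its labels and
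if, for each $i<q$, the leaves of the sibling of $h_i$ are $h_{i+1},\dotsc,h_q$.
A move with pivot $h_i$ and target $h_j$, where $j>i$, yields the comb whose list
is obtained by deleting $h_i$ and replacing $h_j$ by $(h_i,h_j)$.
The tree $t$ is a comb with list $X_0, X_2, \dotsc, X_n, X_1$.

\step{Step 3: An alphabetic comb with $2 \leq s(h_1) < \dotsb < s(h_q)$ has
$(q-1)!$ runs}
If $q \geq 2$, the pivot is $h_1$, which contains neither $X_0$ nor $X_1$.
There are $q-1$ moves.
Each of them preserves the assumption, because $s((h_1,h_j)) = s(h_j)$.
The claim follows by induction on $q$.

\step{Step 4: We count runs of $t$}
Let $S \subset \{2,\dotsc,n\}$ have $p$ elements.
Starting from $t$, take as successive targets the $X_j$ for $j \in S$, in
increasing order, and then $X_1$.
These moves are allowed: before each of them, the label containing $X_0$ is the
only one of score $0$, so it is the pivot, and it precedes the intended target in
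the list.
We reach a comb with $n-p$ leaves.
Its scores are the elements of $\{2,\dotsc,n\} \setminus S$ in increasing order,
followed by $+\infty$.
By Step 3, it has $(n-1-p)!$ runs.
Different sets $S$ give different runs of $t$, so
\begin{equation*}
    N(t) \geq \sum_{p=0}^{n-1} \binom{n-1}{p} (n-1-p)! = F(n-1,n-1). \qedhere
\end{equation*}
\end{proof}

\begin{example}
For $n=3$, writing $i$ for $X_i$, the $5 = \lfloor 2e \rfloor$ runs give
\begin{equation*}
    [0,[[1,3],2]] =
    \underbrace{[[2,3],[0,1]] + [3,[2,[0,1]]]}_{S=\emptyset}
    + \underbrace{[3,[[0,2],1]]}_{S=\{2\}}
    + \underbrace{[2,[[0,3],1]]}_{S=\{3\}}
    + \underbrace{[[[0,2],3],1]}_{S=\{2,3\}} .
\end{equation*}
\end{example}

\section{An asymmetric estimate with a linear rate}
\label{sec:asym}

This section proves Theorem~\ref{thm:asym-intro}.
We attach a code to each run in Section~\ref{ss:code}, recover the run from its
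code in Section~\ref{ss:decode}, and conclude in Section~\ref{ss:asym-end}.

We fix a Hall set $\B$, an indeterminate $X_0$ and $a<b$ in $\B$.
Let $\rho$ be the number of leaves of $T_a(b)$ labeled $X_0$, let
$n := \theta_a(b)-\rho$ and let $t := \langle a, T_a(b) \rangle$.

\subsection{The code of a run}
\label{ss:code}

During a run of $t$, a leaf is \emph{blank} if it is one of these $\rho$ leaves
and has not yet been a target.
All other leaves are \emph{solid}.
A pivot and its target have different labels, so they are not both blank.
We call a move a \emph{fusion} if both are solid, and \emph{mixed} otherwise.
A fusion lowers the number of solid leaves by one, while a mixed move preserves
it and uses up one blank leaf.
So each run consists of $n$ fusions and $\rho$ mixed moves.

\begin{lemma} \label{l:blank}
At no stage of a run do two blank leaves form a cherry.
Consequently, each subtree with at least two leaves has a solid leaf.
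\end{lemma}

\begin{proof}
This holds in $t$, since the leaf $a$ is solid and, by (H2), the two labels of a
cherry of $T_a(b)$ are different.
A cherry created by a move contains the target, which has become solid.
\end{proof}

Take $2n+2$ colors.
Once and for all, deal them to the $n+1$ solid leaves of $t$, so that each
\emph{holds} a first color and a second color.
Along a run, apply the following rules.
\begin{itemize}
    \item In a mixed move, the blank leaf is \emph{painted} with the first color
    of the solid leaf if the solid leaf is the pivot, and with its second color
    otherwise.
    After the move, the target holds the two colors of the solid leaf, in the
    same order.
    \item In a fusion, the two first colors are discarded for good.
    After the move, the target holds the former second colors of the pivot and of
    the target, in this order.
\end{itemize}
No color is ever held by two leaves at once, and a color held first stays first
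until it is discarded.

\begin{definition}[Code]
The \emph{code} of a run consists of
\begin{itemize}
    \item for each of the $\rho$ blank leaves of $t$, the color with which it
    gets painted,
    \item for each $1 \leq i \leq n$, the rank, from left to right, of the target
    of the $i$-th fusion among the $n+1-i$ solid leaves other than its pivot.
\end{itemize}
\end{definition}

There are thus at most $(2n+2)^\rho \, n!$ codes.

\subsection{Decoding}
\label{ss:decode}

The last case of the next proof uses the fact that a descending sequence of
leaves is determined by its underlying set.
This fact serves to count paths in \cite[Section~4.3.2]{BLM}.

\begin{proposition} \label{p:decode}
A run of $t$ is determined by its code.
\end{proposition}

\begin{proof}
Suppose that the code and the first moves are known.
Then so are the current tree, its pivot, and the colors held by its solid leaves.
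We show that the next target $y$ is determined.

If the pivot lies in a cherry, there is no choice.
If the pivot is blank, $y$ is the leaf holding the color with which the code
paints the pivot.

Assume now that the pivot is solid and lies in no cherry.
Let $\gamma$ be its first color, and $\Gamma$ the set of currently blank leaves
which the code paints with $\gamma$.
If $\Gamma$ is empty, the next move cannot be mixed.
So it is a fusion, and the code gives its target.

If $\Gamma$ is not empty, the next move cannot be a fusion, which would discard
$\gamma$.
So $y \in \Gamma$.
We claim that all the other elements of $\Gamma$ are strictly deeper than $y$ in
the current tree, which identifies $y$.

Let $\Sigma$ be the set of leaves below the parent of $y$.
It does not contain the pivot, since the pivot lies in no cherry, and it contains
a solid leaf by Lemma~\ref{l:blank}.
So, after the move, $\Sigma$ contains the holder of $\gamma$ and another solid
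leaf.
This remains true until $\gamma$ is discarded.
Indeed, the surviving leaves of $\Sigma$ are always the leaves of a subtree.
As long as there are at least two of them, a pivot in $\Sigma$ has its target in
$\Sigma$.
Hence, when one of our two solid leaves is erased, its target takes over its role
within $\Sigma$, unless the move is a fusion involving the holder of $\gamma$.
Such a fusion discards $\gamma$.

Each element of $\Gamma$ is, sooner or later, the target of a mixed move which
makes it the holder of $\gamma$.
Therefore $\Gamma \subset \Sigma$, so the elements of $\Gamma \setminus \{y\}$
lie in the sibling of $y$.
By Lemma~\ref{l:blank}, none of them forms a cherry with $y$.
They are thus nephews of $y$, which proves the claim.
\end{proof}

\subsection{Proof of the asymmetric estimate}
\label{ss:asym-end}

\begin{theorem} \label{thm:asym}
If $T_a(b)$ has $\rho$ leaves labeled $X_0$ and $n$ other leaves, then
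\begin{equation} \label{eq:asym}
    \|[a,b]\|_\B \leq (2n+2)^\rho \, n! .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:folding} and \eqref{eq:factorial}, $\|[a,b]\|_\B \leq N(t)$.
By Proposition~\ref{p:decode}, $N(t)$ is at most the number of codes.
\end{proof}

Since $(X_0,X_0) \notin \B$, each element of $\B \setminus \{X_0\}$ contains an
indeterminate other than $X_0$.
Hence $n \leq n(b)$.
As $\rho \leq n_0(b)$, Theorem~\ref{thm:asym-intro} follows.

\begin{remark}
Theorem~\ref{thm:asym} also implies the refined estimate of
\cite[Section~10.3]{BLM}.
Indeed, $2n+2 \leq 2^{n(n+1)/2+1}$ for $n \geq 1$, while $n=0$ forces $b=X_0$ and
$\|[a,b]\|_\B=1$.
\end{remark}

\section{Perspectives and open problems}

The rate in \eqref{eq:asym} is within a factor $2$ of the best possible one.
Indeed, for all $n \geq 1$ and $\rho \geq 0$, the brackets of
\cite[Section~9.3]{BLM}, with $X_1$ as the distinguished indeterminate, have
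these parameters and norm $(n+1)^\rho+n-1$.
We do not know where the optimal rate lies between $n+1$ and $2n+2$.

\medskip

The equality case of Theorem~\ref{thm:sharp} uses $n+1$ indeterminates.
The worst growth over a fixed finite set $X$, asked for in
\cite[Section~11]{BLM}, is not settled by our arguments.
In that setting many runs may share an outcome, and one would need to understand
their signs in \eqref{eq:expansion}.

\end{document}
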